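\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\ul}{\underline}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{center}
\Large\bf A short proof of the Graham--Willems formula\\
in the equivariant $K$-theory of flag varieties
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
R\'eunies en une seule fonction \`a valeurs dans l'alg\`ebre $0$-Hecke, les
fonctions $\psi^w$ de Kostant et Kumar satisfont une r\'ecurrence
multiplicative. Il suffit de l'it\'erer pour obtenir la formule de Graham et
Willems, pour tout groupe de Kac--Moody et tout mot, r\'eduit ou non
(th\'eor\`eme~1). Un argument de degr\'e redonne aussi l'existence des $\psi^w$,
sans calcul cas par cas (th\'eor\`eme~2).
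\end{abstract}

\renewcommand{\abstractname}{Abstract}
\begin{abstract}
When the Kostant--Kumar functions $\psi^w$ are collected into one function with
values in the $0$-Hecke algebra, their defining relations become a single
multiplicative recurrence. Iterating it gives the Graham--Willems formula, for
every Kac--Moody group and every word, reduced or not (Theorem~1). A degree
argument also recovers the existence of the $\psi^w$, with no case-by-case
calculation (Theorem~2).
\end{abstract}

\vspace{0.5cm}

Theorem~1 is due independently to Willems \cite[Th\'eor\`eme 1]{W} and Graham
\cite{G}; its cohomological analogue is in \cite{AJS,B}. Willems uses the four
rank two Yang--Baxter identities to show that the proposed answer is well
defined, and then checks the characterization of $\psi^w$ by cases. Geometric
proofs, for this basis or the related basis of structure sheaves, appear in
\cite{W,Kn,GK}. The shortest proofs I know are the following two. Lam, Schilling
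and Shimozono \cite[\S2]{LSS} obtain a recurrence for the structure sheaf basis
from the $K$-nilHecke ring, and check the formula against it by a double
induction with two cases. Lenart and Zainoulline \cite{LZ}, working in finite
type, evaluate a product (the root polynomial) in the twisted group algebra of
$W$, and read the formula from a change of basis in that algebra. Both start from
the braid relations for Demazure operators.

The proof in Section~3 shortens these two arguments, and its ingredients are
known. The recurrence goes back to \cite{KK}; the product is that of \cite{G,W},
following \cite{FK,B}; and Nakasuji and Naruse \cite{NN} derive recurrences by
taking coefficients in such products. The saving comes from going in the other
direction. We form the generating function of the $\psi^w$ first, and their
definition then factors it. There is no candidate formula to verify, and no
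twisted group algebra, change of basis, Yang--Baxter identity or braid relation
between Demazure operators is used. Section~4 is not needed for the formula. It
constructs the $\psi^w$ from scratch, to show that none of these tools is
concealed in their existence.

\section{Preliminaries and notation}

We keep the conventions of \cite{W}. Fix a generalized Cartan matrix of size $r$,
not necessarily symmetrizable. Let $\Lambda$ be the weight lattice,
$\alpha_1,\dots,\alpha_r\in\Lambda$ the linearly independent simple roots,
$h_1,\dots,h_r$ the simple coroots, and $\rho\in\Lambda$ a weight with
$\rho(h_i)=1$ for all $i$. The reflections
$r_i(\lambda)=\lambda-\lambda(h_i)\alpha_i$ are Coxeter generators of the Weyl
group $W$, whose length function and Bruhat order are written $l$ and $\leq$. Let
$\Delta_\pm$ be the sets of positive and negative roots, and put
$\Delta(w)=\Delta_+\cap w^{-1}\Delta_-$.

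A \emph{word for $v\in W$} is a sequence $(i_1,\dots,i_n)$ with
$v=r_{i_1}\cdots r_{i_n}$. Its prefixes and its \emph{roots} are
\[
v_j=r_{i_1}\cdots r_{i_j}\quad(0\leq j\leq n),\qquad
\beta_j=v_{j-1}\alpha_{i_j}\quad(1\leq j\leq n).
\]

Let $R[T]=\bigoplus_{\lambda\in\Lambda}\Z e^\lambda$ be the group ring of
$\Lambda$, and $Q[T]$ its field of fractions. The Demazure operators act on
functions $f:W\to Q[T]$ by
\[
(D_if)(v)=\frac{f(v)-e^{-v\alpha_i}f(vr_i)}{1-e^{-v\alpha_i}}.
\]
Solved for $f(vr_i)$, this definition reads
\begin{equation}\label{step}
f(vr_i)=e^{v\alpha_i}f(v)+(1-e^{v\alpha_i})\,(D_if)(v).
\end{equation}

The $0$-Hecke monoid $\ul W=\{\ul w: w\in W\}$ has unit $\ul 1$, and its
multiplication is determined by
\begin{equation}\label{monoid}
\ul w\;\ul r_i=
\begin{cases}
\ul{wr_i}&\text{if } wr_i>w,\\
\ul w&\text{if } wr_i<w
\end{cases}
\end{equation}
(see \cite[\S7.1]{H}). Let $\mathcal H$ be the algebra of this monoid over
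$R[T]$. It has basis $\ul W$, and the scalars are central. For $x\in R[T]$ put
\[
g_i(x)=x+(1-x)\,\ul r_i\in\mathcal H .
\]

\section{Equivariant $K$-theory of flag varieties}

The functions to be computed were introduced by Kostant and Kumar \cite{KK}. As
in \cite{W}, they are defined by the following properties.

\begin{prop}\label{char}
There is a unique family of functions $\psi^w:W\to R[T]$, $w\in W$, such that
\begin{enumerate}
\item[(i)] $\psi^w(v)=0$ unless $w\leq v$;
\item[(ii)] $\psi^w(w)=\prod_{\beta\in\Delta(w^{-1})}(1-e^\beta)$;
\item[(iii)] $D_i\psi^w=\psi^w+\psi^{wr_i}$ if $wr_i<w$, and $D_i\psi^w=0$ if
$wr_i>w$;
\item[(iv)] $\psi^1(v)=e^{\rho-v\rho}$.
\end{enumerate}
\end{prop}

Uniqueness is reproved in Section~3 and existence in Section~4. The geometric
meaning, which we do not use, is as follows \cite{KK}. Let $X=G/B$ be the
Kac--Moody flag variety and $T$ the maximal compact torus, so that $X^T=W$.
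Restriction to $X^T$ identifies $K_T(X)$ with $\prod_wR[T]\psi^w$. Thus
$\psi^w(v)$ is the restriction of a basis class to the fixed point $v$.

\begin{theo}[Graham, Willems]\label{main}
Let $v,w\in W$, and let $(i_1,\dots,i_n)$ be any word for $v$. Then
\[
\psi^w(v)=e^{\rho-v\rho}\sum(e^{-\beta_{j_1}}-1)\cdots(e^{-\beta_{j_m}}-1),
\]
summed over all $m\geq0$ and all $1\leq j_1<\dots<j_m\leq n$ with
$\ul r_{i_{j_1}}\cdots\ul r_{i_{j_m}}=\ul w$.
\end{theo}

By \eqref{monoid}, only terms with $m\geq l(w)$ occur. For a reduced word and
$w\leq v$, this is therefore exactly \cite[Th\'eor\`eme 1]{W}. The extension to
other words is noted in \cite[\S6]{W}.

For example, take $G=SL_3(\mathbb C)$ and $w=r_1$, and write $a=e^{\alpha_1}$,
$b=e^{\alpha_2}$. In the word $(1,2,1)$ the sets of positions $\{1\}$, $\{3\}$
and $\{1,3\}$ contribute, and
\[
\psi^{r_1}(r_1r_2r_1)
=a^2b^2\bigl[(a^{-1}-1)+(b^{-1}-1)+(a^{-1}-1)(b^{-1}-1)\bigr]=ab(1-ab).
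\]
The word $(2,1,2)$ gives the same value as the single term
$a^2b^2(a^{-1}b^{-1}-1)$.

\section{Proof of the theorem}

For any family of functions $\psi^w:W\to R[T]$ satisfying (i), form the finite sum
\[
P(v)=\sum_{w\in W}\psi^w(v)\,\ul w\ \in\mathcal H .
\]

\begin{lem}\label{key}
Property (iii) is equivalent to
\begin{equation}\label{rec}
P(vr_i)=P(v)\,g_i(e^{v\alpha_i})\qquad\text{for all $v\in W$ and all $i$.}
\end{equation}
\end{lem}

\begin{proof}
By \eqref{monoid}, the coefficient of $\ul w$ in $P(v)\,\ul r_i$ is
$\psi^w(v)+\psi^{wr_i}(v)$ if $wr_i<w$, and $0$ otherwise. So (iii) says that
$(D_iP)(v)=P(v)\,\ul r_i$, where $D_i$ acts on each coefficient. By \eqref{step},
and since $1-e^{v\alpha_i}\neq0$, this is equivalent to \eqref{rec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $P(1)=1$ by (i) and (ii). Applying \eqref{rec} once for each letter of
the word gives
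\begin{equation}\label{prod}
P(v)=g_{i_1}(e^{\beta_1})\cdots g_{i_n}(e^{\beta_n}).
\end{equation}
Now $g_i(e^\beta)=e^\beta\bigl(1+(e^{-\beta}-1)\ul r_i\bigr)$, and the roots
$\beta_j=v_{j-1}\rho-v_j\rho$ add up to $\rho-v\rho$. Hence
\[
P(v)=e^{\rho-v\rho}\bigl(1+(e^{-\beta_1}-1)\ul r_{i_1}\bigr)\cdots
\bigl(1+(e^{-\beta_n}-1)\ul r_{i_n}\bigr).
\]
Take the coefficient of $\ul w$.
\end{proof}

\section{Independence of the word and existence of the $\psi^w$}

In this section Proposition~\ref{char} is not assumed. For a word $\mathbf i$, let
$P_{\mathbf i}$ be the right side of \eqref{prod}.

\begin{theo}\label{indep}
If $\mathbf i$ and $\mathbf i'$ are words for the same element of $W$, then
$P_{\mathbf i}=P_{\mathbf i'}$.
\end{theo}

For reduced words this is \cite[Th\'eor\`eme 2]{W}, up to the factor
$e^{\rho-v\rho}$. We replace the rank two identities used there by the principle
that a polynomial with too many factors for its degree is zero. This principle is
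familiar from uniqueness proofs for equivariant Schubert classes, as in
\cite{KT}. The possibility of a uniform proof of Yang--Baxter relations is also
mentioned in \cite[\S2.2]{NN}, with reference to work of S.~Kato.

Besides the subword description of the Bruhat order, we use three textbook facts
\cite[Ch.~5]{H}, \cite[\S1.3]{Ku}.
\begin{enumerate}
\item[(a)] If $i\neq k$ and $r_ir_k$ has finite order $m$, the two alternating
words in $i,k$ of length $m$ are reduced words for the same element. The
alternating words of length less than $m$ represent distinct elements.
\item[(b)] For a root $\beta=u\alpha_i$, the reflection $r_\beta=ur_iu^{-1}$
depends only on $\beta$, and $r_\beta\lambda-\lambda\in\Z\beta$ for all
$\lambda\in\Lambda$.
\item[(c)] The roots of a reduced word for $v$ list $\Delta(v^{-1})$ without
repetition. Indeed, if $ur_i>u$ then $u\alpha_i$ is positive, and $ur_i\Delta_-$
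is obtained from $u\Delta_-$ by exchanging $-u\alpha_i$ for $u\alpha_i$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{indep}]
The coefficients of $P_{\mathbf i}$ lie in the Laurent polynomial ring $\Z[L]$,
where $L=\bigoplus_i\Z\alpha_i$. Let $W$ act on $\mathcal H$ through the
coefficients. If $\mathbf a$ is a word for $u$, then
$P_{\mathbf{ab}}=P_{\mathbf a}\cdot u(P_{\mathbf b})$ for every word $\mathbf b$.
It is therefore enough to compare the two sides of each Coxeter relation.

We have $g_i(x)=\ul r_i+x(1-\ul r_i)$, with $\ul r_i$ idempotent. So
$g_i(x)g_i(y)=g_i(xy)$ and $g_i(1)=1$, which gives
$P_{(i,i)}=g_i(e^{\alpha_i})g_i(e^{-\alpha_i})=1$. Thus two equal adjacent letters
can be cancelled in any word.

Now let $\mathbf a$ and $\mathbf b$ be the two words of length $m$ in (a), and let
$v$ be their product. Let $c\in\Z[L]$ be any coefficient of
$P_{\mathbf a}-P_{\mathbf b}$. We show that $c=0$.

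\emph{Divisibility.} Fix $\beta\in\Delta(v^{-1})$. By (c), it is the root of one
letter of $\mathbf a$. Deleting this letter gives a word $\mathbf a'$ for
$r_\beta v$. The earlier roots are unchanged, and the later ones are reflected by
$r_\beta$, hence unchanged modulo $\Z\beta$. Since $g_j(1)=1$ for all $j$, we get
\[
P_{\mathbf a}\equiv P_{\mathbf a'}\pmod{1-e^\beta}.
\]
In the same way $P_{\mathbf b}\equiv P_{\mathbf b'}$, where $\mathbf b'$ is also a
word for $r_\beta v$. Cancelling equal adjacent letters turns $\mathbf a'$ and
$\mathbf b'$ into alternating words of length less than $m$, which coincide by
(a). So $P_{\mathbf a'}=P_{\mathbf b'}$, and $1-e^\beta$ divides $c$.

Each $\beta\in\Delta(v^{-1})$ is a $W$-translate of a simple root, so it belongs
to a basis of $L$. Hence $\Z[L]/(1-e^\beta)=\Z[L/\Z\beta]$ is a domain, and no
other element of $\Delta(v^{-1})$ lies in $\Z\beta$. The elements $1-e^\beta$ are
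thus pairwise non-associate primes, and $c$ is a multiple of
\[
\pi=\prod_{\beta\in\Delta(v^{-1})}(1-e^\beta).
\]

\emph{Degree.} Grade the domain $\Z[L]$ by giving each $e^{\alpha_j}$ degree $1$.
The lowest and highest degrees in $\pi$ are $0$ and
$d=\sum_{\beta\in\Delta(v^{-1})}\deg e^\beta$. So every nonzero multiple of $\pi$
has two terms whose degrees differ by at least $d$. On the other hand, by (c),
$P_{\mathbf a}$ and $P_{\mathbf b}$ involve only the degrees $0,\dots,d$. Both have
degree zero part $\ul v$, because $g_j(0)=\ul r_j$. So $c$ involves only the
degrees $1,\dots,d$, and $c=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{char}]
Section~3 shows that any family satisfying (i)--(iv) is given by \eqref{prod},
which proves uniqueness. For existence, set $P(v)=P_{\mathbf i}$ for any word
$\mathbf i$ for $v$, as Theorem~\ref{indep} allows, and let $\psi^w(v)$ be the
coefficient of $\ul w$ in $P(v)$.

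Expand \eqref{prod} for a reduced word. By \eqref{monoid}, if a subword has
product $\ul w$ in $\ul W$, then it contains a reduced word for $w$, so $w\leq v$.
This is (i). Only the whole word has product $\ul v$. Its coefficient is
$\prod_j(1-e^{\beta_j})$, which gives (ii) by (c). Only the empty subword has
product $\ul 1$. Its coefficient is $\prod_je^{\beta_j}=e^{\rho-v\rho}$, which is
(iv). Finally, appending the letter $i$ to a word for $v$ gives \eqref{rec}, and
(iii) follows from Lemma~\ref{key}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJS} H.~H. Andersen, J.~C. Jantzen and W. Soergel,
\emph{Representations of quantum groups at a $p$-th root of unity and of
semisimple groups in characteristic $p$: independence of $p$},
Ast\'erisque 220 (1994), Appendix D.

\bibitem{B} S. Billey, \emph{Kostant polynomials and the cohomology ring for
$G/B$}, Duke Math. J. 96 (1999), 205--224.

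\bibitem{FK} S. Fomin and A.~N. Kirillov, \emph{Universal exponential solution of
the Yang--Baxter equation}, Lett. Math. Phys. 37 (1996), 273--284.

\bibitem{GK} R. Goldin and A. Knutson, \emph{Schubert structure operators and
$K_T^*(G/B)$}, arXiv:1909.05283.

\bibitem{G} W. Graham, \emph{Equivariant $K$-theory and Schubert varieties},
preprint, 2002.

\bibitem{H} J.~E. Humphreys, \emph{Reflection groups and Coxeter groups},
Cambridge University Press, 1990.

\bibitem{Kn} A. Knutson, \emph{Schubert patches degenerate to subword complexes},
arXiv:0801.4114.

\bibitem{KT} A. Knutson and T. Tao, \emph{Puzzles and (equivariant) cohomology of
Grassmannians}, Duke Math. J. 119 (2003), 221--260.

\bibitem{KK} B. Kostant and S. Kumar, \emph{$T$-equivariant $K$-theory of
generalized flag varieties}, J. Differential Geom. 32 (1990), 549--603.

\bibitem{Ku} S. Kumar, \emph{Kac--Moody groups, their flag varieties and
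representation theory}, Progress in Mathematics 204, Birkh\"auser, 2002.

\bibitem{LSS} T. Lam, A. Schilling and M. Shimozono, \emph{$K$-theory Schubert
calculus of the affine Grassmannian}, Compos. Math. 146 (2010), 811--852;
arXiv:0901.1506.

\bibitem{LZ} C. Lenart and K. Zainoulline, \emph{Towards generalized cohomology
Schubert calculus via formal root polynomials}, Math. Res. Lett. 24 (2017),
839--877; arXiv:1408.5952.

\bibitem{NN} M. Nakasuji and H. Naruse, \emph{Yang--Baxter basis of Hecke algebra
and Casselman's problem (extended abstract)}, arXiv:1512.04485.

\bibitem{W} M. Willems, \emph{$K$-th\'eorie \'equivariante des vari\'et\'es de
drapeaux et des vari\'et\'es de Bott-Samelson}, arXiv:math/0204265.

\end{thebibliography}

\end{document}
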